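# SET MAPPINGS ON PAIRS, UNCOUNTABLE FREE SETS AND CARDINALS ABOVE $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every countable $\alpha$ it is consistent that some set mapping $f:[\aleph_\alpha]^2\to\aleph_\alpha$ has no uncountable free set. Komjáth and Shelah proved this for finite $\alpha$. More generally, for regular $\kappa$ we force a set mapping on the pairs of any $\lambda<\kappa^{+\kappa^+}$ with no free set of size $\kappa^+$, preserving all cofinalities. The conditions carry models of all the regular sizes from $\kappa$ up to $\lambda$ at once.

---

Our main result is:

**0.1 Conclusion.** *Assume GCH and let $\alpha<\omega_1$. In some cofinality preserving extension there is a set mapping $f:[\aleph_\alpha]^2\to\aleph_\alpha$ with no uncountable free set.*

Here:

**0.2 Definition.** A function $f:[X]^2\to X$ is a *set mapping* if $f(u)\notin u$ for all $u$. A set $A\subseteq X$ is *free* if $f(u)\notin A$ for all $u\in[A]^2$.

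By Erdős and Hajnal [1], under CH every set mapping on the pairs of $\omega_2$ has an uncountable free set, even if finite sets are allowed as values. Hajnal and Máté [3] asked which free sets can be guaranteed without cardinal arithmetic. Komjáth [5] forced a finite valued mapping on the pairs of $\omega_2$ with no infinite free set. Komjáth and Shelah [6] did the same for each $\omega_n$, and deduced the consistency of a mapping as in 0.1 for $\alpha<\omega$. Their construction gains one cardinal at each step, and each step uses Ramsey's theorem. It leaves open whether uncountable free sets reappear in ZFC once a singular cardinal is passed, say at $\aleph_{\omega+1}$. By 0.1 they do not.

Conclusion 0.1 is the case $\kappa=\omega$ of:

**0.3 Theorem.** *Assume GCH. Let $\kappa$ be an infinite regular cardinal and let $\kappa<\lambda<\kappa^{+\kappa^+}$. There is a $\kappa$-closed, cofinality preserving forcing which adds a set mapping $f:[\lambda]^2\to\lambda$ with no free set of size $\kappa^+$.*

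The size $\kappa^+$ cannot be lowered (4.8). For $\kappa=\omega$ the proof does not reach $\lambda\ge\aleph_{\omega_1}$, and we leave that case open.

In §1 we study finite systems of models which are built by adding a model on top and by copying everything into a model. We show that the record of the construction determines the membership relation. In §2 we prove two combinatorial facts. In §3 we use them to find triples which no later copying can cut. The forcing is in §4.

Models as side conditions are due to Todorčević [11], and the genericity argument in §4 is of the kind used by Mitchell [8] and Neeman [9]. Systems of models of many sizes with $\Delta$-system copies appear in Gitik [2]. For conditions defined through the history of their construction see Rosłanowski and Shelah [10]. Claim 2.2 is a variant of Kuratowski's argument [7].

**Notation.** We use the following facts about rudimentary functions (Jensen [4, §1]).

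- They are the compositions of finitely many *basic* functions.
- Their graphs are $\Delta_0$.
- Every $\Delta_0$ relation has the form $\tau(\bar x)\ne\emptyset$ with $\tau$ rudimentary.

Forming and decoding tuples of a fixed length is rudimentary. So are evaluating, restricting, inverting and composing functions, and so is each constant $n<\omega$. We say $y$ is *rudimentary in* $\bar x$ if $y=\tau(\bar x)$ for some rudimentary $\tau$.

A set is *closed* if it is nonempty and closed under the basic functions. An *embedding* is a one to one function on a closed set which commutes with the basic functions. Both notions are $\Delta_0$. An embedding commutes with all rudimentary functions and preserves $\Delta_0$ formulas in both directions.

$\sigma[Y]$ is the pointwise image of $Y$, and $B^+=B\cup\{B\}$.

## §1 Histories

**1.1 Definition.** Fix a set $B$, the *base*. A *type* is an infinite regular cardinal belonging to $B$. By induction on length we define the *histories* over $B$, which are finite sequences of *steps*. With them we define the *terms* $t$ of a history $h$ and their values $t^h$. The values are called the *objects* of $h$.

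The empty sequence is a history with no terms. A history $h$ can be continued by a step of one of three kinds. The old terms keep their values.

(a) A *point step* is a triple $(x,W,e)$, where $W$ is transitive, all objects of $h$ belong to $W$, and $x\notin W$. The set $e$ is arbitrary. There is one new term, a *point term*, with value $x$.

(b) A *model step of type* $\mu$ is a triple $(K,W,e)$ as in (a) such that $K$ is closed, $h\in K$, $B^+\cup\mu\subseteq K\subseteq W$, and $e$ maps $\mu$ onto $K$. There is one new term, a *model term of type* $\mu$, with value $K$.

(c) Let $L$ be the value of a model term of $h$ of type $\mu$. A *copy step of type* $\mu$ at this term is an embedding $\sigma:S\to L$ such that:

- $h\in S$ and $B^+\subseteq S$;
- every ordinal in $B\cap\mu$ is a subset of $S$;
- $\sigma$ is the identity on $S\cap L$.

For each old term $t$ there is a new term $\sigma t$, of the same kind and type as $t$, with value $\sigma(t^h)$.

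The values of model terms are the *models* of $h$. A history is always taken together with its *shape*, which records the kind and type of each step, and the term at which each copy step is made. A term is just a point or model step followed by some later copy steps, so terms depend only on the shape. Two shapes are *similar* if they differ by an order preserving change of types.

If no copy step has type $\mu$, we may declare all model steps of type $\mu$ to be point steps. We call this *demoting* $\mu$.

**1.2 Observation.**

(1) *For a fixed shape, each $t^h$ is a rudimentary function of $h$, and being a history of this shape is $\Delta_0$ in $h$, $B$ and the types. So if an embedding $\sigma$ is defined at $h$ and is the identity on $B^+$, then $\sigma(h)$ is a history of the same shape, and $t^{\sigma(h)}=\sigma(t^h)$.*

(2) *A model $Y$ of $h$ of type $\nu$ is closed, includes $B^+\cup\nu$, and is the range of a function on $\nu$ which is rudimentary in $h$. In particular $|Y|=\nu$.*

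(3) *For such $Y$, a later model step of type $\ge\nu$ satisfies $Y\subseteq K$. A later copy step of type $>\nu$ satisfies $Y\subseteq S$ and $\sigma(Y)=\sigma[Y]$.*

*Proof.* Use induction on the length. A copy step is the identity on $B^+\subseteq S\cap L$, so it preserves the properties in (2). In (3), the closed set $K$ or $S$ contains the enumeration of $Y$ and includes $\nu$, and $\sigma$ is the identity on $\nu$. ∎

**1.3 Definition.** Let $\mu$ be the least type of a model of $h$, and assume $h$ has no copy step of type $\mu$. Let $L$ be a model term of type $\mu$. It consists of a model step, say step number $i_0$ with model $K$, followed by a word $w$ of copy steps. By 1.2(3), these steps compose to an embedding $\pi$ of $K$ *onto* $L^h$. This $\pi$ is the identity on $B^+$ and is rudimentary in $h$.

The *root terms* for $L$ are the terms $wt$, where $t$ is a term of $h{\restriction}i_0$. Their values $(wt)^h=\pi(t^h)$ belong to $L^h$.

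A *counterpart* of a term is a term of another history with the same value, kind and type.

**1.4 Claim.** *In the situation of 1.3, let $g\in L^h$ be a history in which every root term $u$ has a given counterpart $u^*$. Put*
$$h\diamond g=\pi^{-1}(g)^\frown\langle h(i):i\ge i_0\rangle .$$
*Then:*

(1) *$h\diamond g$ is a history, and it is rudimentary in $(h,g)$.*

(2) *All terms of $h$ and of $g$ have counterparts in $h\diamond g$.*

(3) *Every object of $h\diamond g$ is an object of $h$ or an element of one.*

(4) *The new shape and the counterparts are computed from the two old shapes, $L$ and $u\mapsto u^*$.*

*Proof.* By 1.2(1), $g^*=\pi^{-1}(g)$ is a history, and $g^*\in K$. If $t$ is a term of $h{\restriction}i_0$, then $(wt)^*$ has value $t^h$ in $g^*$. Substitute it for $t$ in all the later terms of $h$. This gives their counterparts, and tells us at which terms the later copy steps are made.

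We check by induction on $i\ge i_0$ that $h(i)$ is a legal step after the new initial segment. For $i=i_0$ this holds because $g^*$ and its objects belong to $K$, and $K\subseteq W$.

Let $i>i_0$. Each object obtained so far is an object of $h{\restriction}i$, or the image of an object of $g^*$ under a word $v$ of copy steps. In the second case it is an element of the image of $K$ under $v$, which is an object of $h{\restriction}i$. So the requirement on the transitive set $W$ still holds. The same argument gives (3).

If $h(i)$ is a model step or a copy step, then its model or its domain contains $h{\restriction}i$, and includes $K$ by 1.2(3). So it contains $g^*$, and hence the new initial segment. The other requirements are unchanged.

Finally, a term $t$ of $g$ has the counterpart $wt$, with $t$ read in $g^*$. ∎

**1.5 Claim.** *Let $\mu$ be the least type of a model of $h$. There is a history with no new types and no copy step of type $\mu$, in which all terms of $h$ have counterparts. Its shape and the counterparts are computed from the shape of $h$, using only the order of the types.*

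*Proof.* Let $h(m)=\sigma$ be the first copy step of type $\mu$, made at $L$, and let $h_0=h{\restriction}m$. Then $\sigma(h_0)\in L^h$. Each root term has the same value in $h_0$ and in $\sigma(h_0)$, because $\sigma$ fixes $S\cap L^h$. So $h_0\diamond\sigma(h_0)$ is defined. It is rudimentary in $h{\restriction}(m+1)$ and has counterparts for all the terms of $h{\restriction}(m+1)$.

Put it in place of $h{\restriction}(m+1)$. The later steps remain legal. [Why? Each new initial segment is rudimentary in the corresponding old one. By 1.4(3), and since embeddings preserve $\in$, each of its objects is an object of the old segment or an element of one.]

We now have one copy step of type $\mu$ fewer. Repeat. ∎

**1.6 Claim.** *Let $h,h'$ be histories of similar shapes, possibly over different bases. For every term $t$ and model term $Y$ we have $t^h\in Y^h$ iff $t^{h'}\in Y^{h'}$.*

*Proof.* Use induction on the number of types. Let $\mu$ be the least one. By 1.5 we may assume that no copy step has type $\mu$. If $Y$ has type $>\mu$, demote $\mu$ and apply the induction hypothesis.

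For $Y$ of type $\mu$, use a second induction, on the length. The object added by a point or model step belongs to no model obtained so far, and a new model contains all the earlier objects.

So let the last step be $\sigma:S\to L$, necessarily of type $>\mu$. For an old object $x$ and an old model $Y$ of type $\mu$ we have
$$\sigma(x)\in\sigma(Y)\iff x\in Y,\qquad\quad \sigma(x)\in Y\iff x\in Y\cap L\iff x\in\sigma(Y).$$
[Why? We have $Y\subseteq S$ and $\sigma(Y)=\sigma[Y]\subseteq L$. If $\sigma(x)\in S$ or $x\in L$, then $\sigma(x)=x$, as $\sigma$ is one to one and fixes $S\cap L$.]

Whether $x\in Y$ is decided by the second induction hypothesis. Whether $x\in L$ is decided because $L$ has type $>\mu$. ∎

## §2 Models which omit a given set

Say that a model *separates* $y,z$ *from* $b$ if it contains $y$ and $z$ but not $b$.

**2.1 Claim.** *For all $m\ge2$ and $r$ there is $N=N(m,r)$ such that no history with at most $r$ types has objects $y_1,\dots,y_N$ satisfying, for some set $b$:*

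(i) *for any $m$ of the indices, $b$ is rudimentary in the corresponding $y_j$'s and members of $B^+$;*

(ii) *for all $j<k$, some model of the history separates $y_j,y_k$ from $b$.*

*Proof.* We first show:

$(*)$ Suppose all models of $h$ have type $\ge\mu$, and all its copy steps have type $>\mu$. Then there are no objects $y_1,\dots,y_m$ and set $b$, rudimentary in them and in members of $B^+$, such that each pair $y_j,y_k$ ($j<k$) is separated from $b$ by a model of type $\mu$ and by no model of larger type.

Take a counterexample of least length. It is not empty.

Suppose its last step is a point or model step, adding $x$. Each $y_j$ lies in a model, so $y_j\neq x$, and the $y_j$ are old objects. If $x$ is a model, it contains all the $y_j$, hence $b$, so it separates no pair. Thus the last step can be dropped, a contradiction.

So the last step is a copy step $\sigma:S\to L$. Let $O$ be the set of old objects. A member of $O\setminus\sigma[O]$ is outside $L$, so it lies in no new model of type $\mu$. A member of $\sigma[O]\setminus O$ is outside $S$, so it lies in no old model of type $\mu$. As any two of the $y_j$ lie in a common model of type $\mu$, one of the following cases holds.

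**Case 1.** All $y_j$ are in $O$.

Then $b\in S$. Suppose $Y$ is an old model of type $\mu$ and $\sigma(Y)$ separates $y_j,y_k$ from $b$. Then $y_j,y_k\in L$. Since $L$ has larger type, $b\in L$. So $\sigma$ fixes $y_j,y_k,b$, and $Y$ also separates $y_j,y_k$ from $b$. Again the last step can be dropped.

**Case 2.** For all $j$ we have $y_j=\sigma(z_j)$ with $z_j\in O$.

Then $b=\sigma(b')$, where $b'$ is obtained from the $z_j$ by the same rudimentary function and parameters. No old model $Y$ of type $>\mu$ separates $z_j,z_k$ from $b'$, since $\sigma(Y)$ would then separate $y_j,y_k$ from $b$.

Fix $j<k$. If $y_j,y_k$ are separated from $b$ by a new model $\sigma(Y)$ of type $\mu$, then $Y$ separates $z_j,z_k$ from $b'$.

Otherwise they are separated by an old model $Y$ of type $\mu$. Then $y_j,y_k\in S\cap L$, so $z_j=y_j$ and $z_k=y_k$ belong to $L$. Hence $y_j,y_k\in\sigma(L)$. This model has larger type, so $b\in\sigma(L)$. Thus $b'\in L$ and $b'=b$, and $Y$ separates $z_j,z_k$ from $b'$.

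So the $z_j$ and $b'$ give a shorter counterexample. This proves $(*)$.

Now let $N(m,0)=2$, and by Ramsey's theorem choose $N(m,r+1)\to(m,N(m,r))^2$. The claim is trivial for $r=0$.

Given a counterexample for $r+1$, let $\mu$ be its least type. By 1.5 we may assume that no copy step has type $\mu$. Color $\{j,k\}$ according to whether some model of type $>\mu$ separates $y_j,y_k$ from $b$. If there are $m$ indices for which this never happens, we contradict $(*)$. If there are $N(m,r)$ indices for which it always happens, we demote $\mu$ and contradict the induction hypothesis. ∎

**2.2 Claim.** *Let $E=\langle e_\beta:\beta<\omega_r\rangle$, where $e_\beta:\beta+1\to|\beta+1|$ is one to one. For any ordinals $\xi_n<\omega_r$ ($n<\omega$) there is an infinite $I\subseteq\omega$ such that, for $n\in I$, the ordinal $\xi_n$ is rudimentary in $E$ and the $\xi_k$ for any $2^r-1$ indices $k>n$ from $I$.*

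*Proof.* By induction on $s\le r$ we shrink $I$ and define $t_s:[I]^{2^s}\to\omega_{r-s}$. Let $t_0(\{n\})=\xi_n$.

Given $t_s$, use Ramsey's theorem to arrange that $t_s(u)\le t_s(v)$ whenever $\max u<\min v$. The other color would give a descending sequence of ordinals. For such $u,v$ put
$$t_{s+1}(u\cup v)=e_{t_s(v)}(t_s(u)).$$

Each $t_s(v)$ is rudimentary in $E$ and the $\xi_k$, $k\in v$. Also $t_s(u)$ is rudimentary in $E$, $t_s(v)$ and $t_{s+1}(u\cup v)$. The values of $t_r$ are natural numbers. So, starting from a set of $2^r$ indices and passing $r$ times to its first half, we recover the first ordinal from $E$ and the others. ∎

## §3 Safe triples

**3.1 Hypothesis.** GCH holds and $\kappa$ is an infinite regular cardinal. The shapes in this section have all their types $\ge\kappa$, and have no copy step of type $\kappa$.

**3.2 Definition.** Let $J$ be a model term of type $\kappa$. Histories $h_0,\dots,h_n$ of one shape form a *$J$-chain* if each root term for $J$ has the same value in all of them, and $h_i\in J^{h_j}$ for $i<j$.

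For a $J$-chain define $[h_0]=h_0$ and
$$[h_0,\dots,h_j]=h_j\diamond[h_0,\dots,h_{j-1}].$$
The right hand factor is rudimentary in $h_0,\dots,h_{j-1}$, so it belongs to $J^{h_j}$. As counterparts of the root terms we use those coming from $h_0$.

By 1.4, $[h_0,\dots,h_n]$ has counterparts for the terms of all the $h_i$. Its shape satisfies 3.1, and depends only on the original shape, $J$ and $n$.

**3.3 Definition.** A *plan* is a shape together with a finite list of its terms. There are three *operations* on a plan $c$.

(1) *Adding.* Add a point step or a model step, and put the new term at the end of the list.

(2) *Doubling*, at a listed model term of type $>\kappa$. Add a copy step at this term, and follow the old list by its copy.

(3) *Tripling*, at a listed model term $J$ of type $\kappa$. Take the shape of $[h_0,h_1,h_2]$ for a $J$-chain, and list the counterparts of the three lists in order. Call this plan $c^J$.

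A history *realizes* a plan if its shape is similar to that of the plan.

**3.4 Definition.**

(1) A *triple* of a plan is an ordered triple of places in its list. After an operation the new list contains one, two or three copies of the old list. So the triple has one, two or three *successors*.

(2) A triple is *cut* if in some realization, where it has values $x,y,z$, a listed model separates $y,z$ from $x$. By 1.6 this then happens in every realization.

(3) A triple is *safe* if no finite sequence of operations, possibly empty, leads from it through successors to a cut triple.

(4) For a place in the list of $c$, its *crossing triple* in $c^J$ consists of its copies coming from $h_0,h_1,h_2$, in this order.

Successors of safe triples are safe by definition. To prove that crossing triples are safe, we need a way to realize copy steps.

**3.5 Definition.** Let $\mathfrak A=(\mathbf H,\in,\dots)$ have a finite language, where $\mathbf H$ is a transitive model of ZFC without power set. Assume that $B\in\mathbf H$, that $\mu\ge|B|$ is a type, and that $\mathbf H$ is closed under $\mu$-sequences.

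A set $L\in\mathbf H$ is *good of type* $\mu$ if
$$|L|=\mu,\qquad B^+\cup\mu\subseteq L,\qquad {}^{<\mu}L\subseteq L,\qquad L\prec\mathfrak A .$$
By GCH, any $\mu$ members of $\mathbf H$ belong to a good set of type $\mu$.

Fix finite sets of formulas $\Phi_0\subseteq\Phi_1\subseteq\cdots$, closed under subformulas and exhausting the language. We say *$n$-good* if elementarity is required only for $\Phi_n$. For each $n$ this is a first order property in $\mathfrak A$. We take $\Phi_0$ so large that $0$-good sets are closed.

**3.6 Claim.** *For every formula $\varphi$ there is $n$ with the following property. Let $L$ be $n$-good of type $\mu>|B|+\aleph_0$. Let $a\in A\subseteq\mathbf H$ with $|A|<\mu$, let $d\in L$, and assume $\mathfrak A\models\varphi(a,d)$. Then there is an embedding $\sigma:S\to L$ in $\mathbf H$ such that:*

- *$A\cup B^+\subseteq S$, and every ordinal in $B\cap\mu$ is a subset of $S$;*
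- *$\sigma$ is the identity on $S\cap L$;*
- *$\mathfrak A\models\varphi(\sigma(a),d)$.*

*Proof.* As $\mu$ is regular, there is a closed $S\subseteq\mathbf H$ of size $\nu<\mu$ which satisfies the first clause. List it without repetitions as $\langle s_i:i<\nu\rangle$, with $s_0=a$. The tables of the basic functions on the indices belong to $L$, and so does the partial list of the members of $S\cap L$.

A single formula, depending only on $\varphi$, says that there is a one to one list which obeys these tables, extends this partial list, and has a first entry satisfying $\varphi(\cdot,d)$. For large enough $n$ there is such a list $\langle s'_i:i<\nu\rangle$ in $L$. Put $\sigma(s_i)=s'_i$. ∎

**3.7 Main Lemma.** *For every plan $c$, listed model term $J$ of type $\kappa$, and listed point term $t$, the crossing triple of $t$ in $c^J$ is safe.*

*Proof.* Assume not. Fix plans $c_0=c^J,c_1,\dots,c_s$, each obtained from the previous one by an operation. Fix also triples $T_0,\dots,T_s$ of these plans, such that $T_0$ is the crossing triple, $T_{l+1}$ is a successor of $T_l$, and $T_s$ is cut. We shall carry out these operations many times inside one history with small types, and contradict 2.1.

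**Stage A: small types.** Let $r\ge2$ bound the number of types in $c_s$. After an order preserving change we may assume that $\kappa=\omega$ and that all the types are among $\omega_0,\dots,\omega_{r-1}$. Put
$$m=2^r-1,\qquad N=N(m,r),\qquad B=\{\omega_0,\dots,\omega_{r-1},E\},$$
with $E$ as in 2.2.

By GCH choose a transitive $\mathbf H\prec H(\omega_{r+1})$ of size $\omega_r$, containing $B$ and closed under sequences of length $<\omega_r$. Let $\ell:\mathbf H\to\omega_r$ be a bijection and $\mathfrak A=(\mathbf H,\in,\ell)$.

A *marked point* is a pair $(W,\ell(W))$, and $\ell(W)$ is its *label*. Take $\Phi_0$ so large that a $0$-good set which contains the label of a marked point contains the point.

We realize a point step by a marked point $(W,\ell(W))$, with $W$ transitive and large enough. We realize a model step by a good set $K$, with $W$ its transitive closure.

**Stage B: reflection.** We shall repeatedly reflect a finite tuple into a model, using 3.6 if the type is uncountable and elementarity if it is $\omega$. Each time we preserve the following:

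- finitely many $\Delta_0$ facts, with parameters in the model;
- the fact that certain entries are marked points;
- the fact that certain entries are $n$-good.

Using the satisfaction predicate for $\Delta_0$ formulas, all this is expressed by one formula depending only on $n$. So there is $n'>n$ such that the reflection can be made into any $n'$-good model.

The number of successive rounds of reflection below is bounded in advance, by $1+sN^2$ plus the length of the shape of $c$. We choose the numbers $n$ for these rounds backwards. Then every model into which we reflect is $n$-good for the $n$ required at that time, and at the end the models we keep track of are $0$-good. We call such models *good enough*.

**Stage C: the first state.** A *state* is a tuple
$$\Sigma=(H,\ \langle x_j:j\le N\rangle,\ \langle g_{jk}:1\le j<k\le N\rangle)\in\mathbf H$$
such that:

$(\alpha)$ $H$ is a history over $B$ with no copy step of type $\omega$, and the $x_j$ are objects of $H$.

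$(\beta)$ The $x_j$ are marked points, and the label of $x_0$ is rudimentary in $E$ and any $m$ of $x_1,\dots,x_N$.

$(\gamma)$ Each $g_{jk}$ is a history over $B$ with the shape of some $c_l$, in which $T_l$ has the values $x_0,x_j,x_k$. We call $l$ the *stage* of $(j,k)$.

$(\delta)$ Each listed model of each $g_{jk}$ is good enough and is a model of $H$.

We claim that there is a state in which all pairs have stage $0$.

Realize $c$ step by step by a history $h$ whose point terms have marked values and whose models are good enough. Choose $h_0,h_1,\ldots\in J^h$ one after another. Each $h_n$ is a reflection of $h$ itself into $J^h$, preserving the values of the root terms and the fact that $h_0,\dots,h_{n-1}$ belong to the value of $J$. Every finite subsequence is then a $J$-chain.

Apply 2.2 to the labels of the points $t^{h_n}$, and renumber the resulting subsequence. Then
$$H=[h_0,\dots,h_N],\qquad x_j=t^{h_j},\qquad g_{jk}=[h_0,h_j,h_k]$$
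form the required state.

**Stage D: advancing one pair.** Let $(j,k)$ have stage $l<s$ in a state $\Sigma$, and write $g=g_{jk}$. We find a state in which this pair has stage $l+1$ and the other stages are unchanged.

Fix the shapes, the terms and the rudimentary functions which witness $(\alpha)$–$(\delta)$. These clauses are then facts of the kind preserved in Stage B.

**Case 1.** The operation leading to $c_{l+1}$ is adding.

Choose the new step so that it is legal after both $H$ and $g$, and append it to both. Keep the other entries.

**Case 2.** It is doubling, at a listed model $L$ of $g$.

By $(\delta)$, $L$ is good enough and is a model of $H$. Its type is $|L|$ in both histories. By 3.6 take $\sigma:S\to L$ with $\Sigma\in S$ such that $\sigma(\Sigma)$ is a state. Replace $H$ by $H^\frown\langle\sigma\rangle$ and $g$ by $g^\frown\langle\sigma\rangle$.

If $T_{l+1}$ lies in the old list, keep the $x_i$ and the other $g_{j'k'}$. If it lies in the copy, replace them by their images under $\sigma$.

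**Case 3.** It is tripling, at a listed model $L$ of $g$ of type $\omega$.

Fix also a model term of $H$ with value $L$. Reflect $\Sigma$ into $L$, preserving the values of the root terms in both $H$ and $g$, and the fact that the two model terms have equal values. This gives a state $\Sigma_0\in L$. Reflect again in the same way, now also preserving the fact that $\Sigma_0$ belongs to the value of these terms. This gives $\Sigma_1\in L$. Put $\Sigma_2=\Sigma$.

The three versions $H_0,H_1,H_2$ of $H$ form a chain, and so do the three versions $g_0,g_1,g_2$ of $g$. Replace $H$ by $[H_0,H_1,H_2]$ and $g$ by $[g_0,g_1,g_2]$. Take the other entries from $\Sigma_i$, where $T_{l+1}$ lies in the list coming from $g_i$.

In all three cases, the new $H$ has counterparts for the terms of every version of the old $H$ that was used. Every listed model of the new $g$, except a newly added one, is a version of a listed model of the old $g$. So $(\alpha)$–$(\delta)$ hold again.

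**Stage E: the contradiction.** After finitely many applications of Stage D, all pairs have stage $s$. Since $T_s$ is cut, 1.6 gives for each $1\le j<k\le N$ a listed model $Y_{jk}$ of $g_{jk}$ which separates $x_j,x_k$ from $x_0$.

Each $Y_{jk}$ is a model of $H$. Being $0$-good, it omits the label $b$ of $x_0$. By $(\beta)$, the objects $x_1,\dots,x_N$ of $H$ and the set $b$ contradict 2.1. ∎

## §4 The forcing

**4.1 Hypothesis.** GCH holds, $\kappa$ is regular, and $\lambda$ is a successor cardinal with $\kappa<\lambda<\kappa^{+\kappa^+}$. The base $B$ is the set of regular cardinals in $[\kappa,\lambda)$, so $|B|\le\kappa$ and $B\in H(\lambda)$. Goodness refers to a structure $(H(\lambda),\in,R)$ with a predicate $R$.

It is enough to prove 0.3 for such $\lambda$. To pass to a smaller cardinal, restrict the mapping and redefine arbitrarily the values which fall outside.

**4.2 Definition.** A member of $\mathbb P$ is a triple $p=(X_p,\mathcal N_p,f_p)$ such that:

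(1) $X_p$ and $\mathcal N_p$ are subsets of $H(\lambda)$ of size $<\kappa$.

(2) $f_p$ is a partial function from $[X_p]^2$ to $X_p$, and $f_p(u)\notin u$.

(3) Every *finite piece* of $p$, that is, every choice of finite sets $X\subseteq X_p$, $\mathcal N\subseteq\mathcal N_p$ and $f\subseteq f_p$, has a *certificate*. This is a plan together with a history $h\in H(\lambda)$ over $B$ of its shape, such that:

- each member of $X$ is the value of a listed point term;
- each member of $\mathcal N$ is the value of a listed model term;
- if $f(u)=x$, then some safe triple has values $x,y,z$ with $u=\{y,z\}$.

Extension is coordinatewise inclusion. Unions of conditions are also taken coordinatewise.

**4.3 Claim.**

(1) *$\mathbb P$ is $\kappa$-closed and has size at most $\lambda$.*

(2) *For $p\in\mathbb P$, every large enough ordinal below $\lambda$ can be added to $X_p$.*

(3) *For $p\in\mathbb P$, $\mu\in B$ and any $R$, some good set of type $\mu$ can be added to $\mathcal N_p$.*

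(4) *If $L\in\mathcal N_p$, $u\in\operatorname{dom}f_p$ and $u\subseteq L$, then $f_p(u)\in L$.*

*Proof.* Clause (3) of 4.2 has finite character, and $\mathbb P\subseteq H(\lambda)$. This gives (1).

For (2) and (3), choose certificates for the fewer than $\kappa$ finite pieces of $p$, and append one and the same step to all of them. In (2) use a transitive $W\in H(\lambda)$ containing all their objects. In (3) use a good set containing all their histories. Safe triples stay safe.

Part (4) holds because a safe triple is not cut. ∎

**4.4 Claim.** *Let $q\in\mathbb P$, and let $L\in\mathcal N_q$ be good of type $\mu>\kappa$. If $d\in L$ and $(d,a,q)\in R$, then there are $a',q'\in L$ such that $(d,a',q')\in R$ and $q'$ is a condition compatible with $q$.*

*Proof.* For each finite piece of $q$ choose a certificate which also lists $L$. Apply 3.6 to $(a,q)$. Put into $S$ the histories of these certificates, and enumerations of the three coordinates of $q$ of length $<\kappa$. Let $(a',q')=\sigma(a,q)$. Since $\kappa\subseteq S\cap L$, the coordinates of $q'$ are the pointwise images of those of $q$.

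We have $X_q\cap X_{q'}=X_q\cap L$, and $\sigma$ is the identity on this set. By 4.3(4), $f_q$ and $f_{q'}$ agree on their common domain.

A finite piece of $q\cup q'$ is included in the union of a finite piece of $q$ and its image. If $h$ is the history chosen for that piece, then $h^\frown\langle\sigma\rangle$, with the doubled plan, is a certificate. So $q\cup q'$ and $q'$ are conditions. ∎

**4.5 Claim.** *Let $q\in\mathbb P$, and let $J\in\mathcal N_q$ be good of type $\kappa$. Let $d\in J$ and $(d,a,q)\in R$. Put $a_2=a$ and $q_2=q$. There are $a_0,a_1\in J$ and conditions $q_0,q_1\in J$ such that:*

(1) *$(d,a_i,q_i)\in R$ for $i<3$, and $q^*=q_0\cup q_1\cup q_2$ is a condition;*

(2) *if $a\in X_q\setminus J$, then $q^*$ has an extension $q^{**}$ with $f_{q^{**}}(\{a_1,a_2\})=a_0$.*

*Proof.* Enumerate $X_q$ and $\mathcal N_q$ without repetitions. Choose a sequence of certificates, one for each finite piece, all of which list $J$, and also list $a$ as a point if $a\in X_q$. Call all this the *record* of $q$. Consider the following data:

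- the lengths of the enumerations, and $f_q$ written in terms of indices;
- the index of $J$, and the index of $a$ if $a\in X_q$;
- the plans of the certificates, and which of their terms name which indices;
- the members of $X_q\cap J$, with their indices;
- the values of the root terms for $J$ in each certificate.

These data consist of fewer than $\kappa$ members of $J$, so together they form a member of $J$. Here we use $B\subseteq J$.

By elementarity, choose in $J$ a record with the same data, belonging to some $q_0$, together with $a_0$ such that $(d,a_0,q_0)\in R$. In the data, $J$ and $a$ are replaced by the model $J_0$ which has the index of $J$, and by $a_0$.

Then choose $q_1,a_1,J_1$ and a record in $J$ in the same way. This time require in addition that the members of $X_{q_0}$ and the histories in the record of $q_0$ belong to $J_1$. This is possible since they belong to $J$. Put $J_2=J$. The plans have not changed, so $q_0$ and $q_1$ are conditions.

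Let $Z=X_q\cap J$. We have $X_{q_i}\cap J_i=Z$, and $X_{q_i}\subseteq J_j$ for $i<j$. Hence $X_{q_i}\cap X_{q_j}=Z$ for $i\ne j$. By 4.3(4), $f_{q_i}$ sends pairs from $Z$ into $Z$. The enumerations agree on $Z$, so the three functions agree on $[Z]^2$, and their union is a function.

For each finite piece of $q$, the three corresponding histories form a chain $h_0,h_1,h_2$. Then $[h_0,h_1,h_2]$, with the tripled plan, is a certificate for the union of the three copies of this piece. This proves (1).

If $a\in X_q\setminus J$, then $a_i\in X_{q_i}\setminus Z$. So the $a_i$ are distinct, and $\{a_1,a_2\}\notin\operatorname{dom}f_{q^*}$. In each of the certificates just described, $a_0,a_1,a_2$ are the values of the crossing triple of a point term. This triple is safe by 3.7. So the same certificates show that we may add the value $a_0$ at $\{a_1,a_2\}$. ∎

**4.6 Claim.** *$\mathbb P$ preserves cofinalities.*

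*Proof.* Let $\mu\in B$, and let $p$ force that $\dot g:\mu\to\lambda$. Put
$$R=\{(\xi,\beta,q): q\Vdash\dot g(\xi)=\beta\}.$$
By 4.3(3), extend $p$ to $p'$ by adding a good $L$ of type $\mu$.

Suppose $q$ extends $p'$ and forces $\dot g(\xi)=\beta$. Since $\xi\in L$, Claim 4.4 or 4.5 gives a condition which is compatible with $q$ and forces $\dot g(\xi)=\beta'$ for some $\beta'\in L$. So $\beta=\beta'\in L$. Thus $p'$ forces the range of $\dot g$ to be included in $L$, which has size $\mu$.

It follows that no regular $\theta\le\lambda$ acquires a cofinality in $[\kappa,\theta)$. Cofinalities below $\kappa$ are excluded by closure, and regular cardinals above $\lambda$ remain regular because $|\mathbb P|\le\lambda$. ∎

**4.7 Proof of Theorem 0.3.** Let $G\subseteq\mathbb P$ be generic, and let $X=\bigcup_{p\in G}X_p$. By 4.3(2) and 4.6, $|X|=\lambda$. Extend $\bigcup_{p\in G}f_p$ in any way to a set mapping $f:[X]^2\to X$.

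Suppose $p$ forces that $\dot A\subseteq X$ is a free set of size $\kappa^+$. Put
$$R=\{(\emptyset,x,q):x\in X_q\text{ and }q\Vdash x\in\dot A\}.$$
Add to $p$ a good $J$ of type $\kappa$. As $|J|=\kappa$, there are a further extension $q$ and $a\in X_q\setminus J$ such that $q\Vdash a\in\dot A$.

The condition $q^{**}$ of 4.5 forces that $a_0,a_1,a_2\in\dot A$ and $f(\{a_1,a_2\})=a_0$, a contradiction. Transferring $f$ from $X$ to $\lambda$ finishes the proof of 0.3, and hence of 0.1. ∎

**4.8 Remark.**

(1) The extension satisfies $\kappa^{<\kappa}=\kappa$, and this implies that every set mapping $f:[\kappa^+]^2\to\kappa^+$ has a free set of size $\kappa$. So $\kappa^+$ is optimal in 0.3.

[Why? Take an elementary submodel $M\ni f$ of size $\kappa$, closed under $<\kappa$-sequences, and take $\delta\in\kappa^+\setminus M$. By reflecting $\delta$, choose distinct $x_k\in M$ for $k<\kappa$ such that $x_k$ is not the value of an earlier pair, and for $i,j<k$ we have $f(\{x_j,x_k\})=x_i$ iff $f(\{x_j,\delta\})=x_i$. The graph of the fixed point free map $x\mapsto f(\{x,\delta\})$ is $3$-colorable. Any $\kappa$ of the $x_k$ with one color form a free set.]

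(2) The bound on $\lambda$ was used only to have $|B|\le\kappa$, so that every model contains all the types and copying does not change them.
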